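# The multiplicative anomaly of conformal higher spins on spheres and cylinders in all even dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conformal higher spin operator on S¹×S^{d−1} is proved to factorise for every spin and every even d ≥ 4. Its multiplicative anomaly, and the Casimir energy which includes it, are found in closed form. The anomaly is strictly negative for every gauge field except Maxwell's, yet its regularised sum over spins vanishes. On S^d, the anomaly of the product operator considered by Dowker is shown to be positive for d = 4 and negative for d ≥ 6, at every spin s ≥ 2. The sphere determinant of the complete field is given for arbitrary spin and even dimension.

## 1. Introduction

On a sphere, the kinetic operator of a conformal higher spin (CHS) field is a product of second order operators [2,3]. In even dimensions the ζ-function logdet of such a product differs from the sum of the logdets of its factors by a multiplicative anomaly, or defect. Dowker [1] evaluated this defect for d = 4, 6 and 8, and the determinant for some low spins. He left aside the ghosts, the extra factors present when d > 4, and the cylinder S¹×S^{d−1}.

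Two partial results are known on the cylinder. Beccaria, Bekaert and Tseytlin [4] factorised the d = 4 operator for spins 1 and 2 and conjectured the form for higher spin. They obtained the partition function in all even d by counting operators, and their Casimir energy is an oscillator sum which contains no defect. Aros, Bugini, Díaz and Zúñiga [5] (see also [6]) computed the cylinder defect for scalar GJMS operators in low dimensions, and introduced the improved Casimir energy which includes it.

Here I treat all bosonic spins and all even d ≥ 4. On the sphere, §3 settles the sign of Dowker's defect and corrects a zero reported in [1], while §4 gives the determinants. On the cylinder, §5 proves the factorisation, §6 finds the defect and the energy, §7 fixes the sign and §8 sums over the spins.

## 2. The operators and the general form of the defect

Throughout,
$$d=2m,\qquad n=m-2,\qquad \nu=s+n,\qquad h=\nu+\tfrac12,\qquad A_i=(i-\tfrac12)^2 .$$
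The spin-s operator has order 2ν. I need the even polynomials
$$\pi_r(x)=\prod_{p=0}^{r-1}(x^2-p^2),\qquad e_r(x)=\frac{2\pi_r(x)}{(2r)!},\qquad J_r(x)=\int_0^x(x-z)\,e_r(z)\,dz .$$
With $\mathsf d^2F(x)=F(x+1)-2F(x)+F(x-1)$, they satisfy $\mathsf d^2e_{r+1}=e_r$.

By Weyl's formula, the O(d) representation with rows (j,k) has dimension
$$D_d(x,y)=e_{m-1}(x)e_{m-2}(y)-e_{m-2}(x)e_{m-1}(y)=\frac{4(x^2-y^2)\pi_n(x)\pi_n(y)}{(2n)!\,(2n+2)!},\tag{1}$$
where x = j+m−1 and y = k+n > 0.

On S^d the transverse traceless modes of rank s are labelled by x = h+1, h+2, …. Their degeneracy is [1,2]
$$P(x)=x\,p(x^2),\qquad p(t)=\frac{2g}{(d-1)!}(t-h^2)R(t),\qquad R(t)=\prod_{i=1}^n(t-A_i),\tag{2}$$
with $g=(2s+d-3)(s+d-4)!/((d-3)!\,s!)$. The complete operator, and the one studied in [1], have the eigenvalues
$$\nabla^c_s=\prod_{i=1}^{\nu}(x^2-A_i),\qquad \nabla_s=\prod_{i=n+1}^{\nu}(x^2-A_i).$$
They coincide when d = 4.

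The defect of N commuting positive factors is $\delta=\log\det\prod Y_i-\sum\log\det Y_i$. Its general form is due to Wodzicki [7], and its reduction to pairs to [8,9]. I derive it briefly in order to fix the normalisation in both geometries.

Write $Y_i=\lambda^we^{\varphi_i}$, where w is the order. On the sphere λ = x. On the cylinder $\lambda^2=\omega^2+x^2$, with $\omega\in2\pi\mathbb Z/\beta$ and a polynomial degeneracy D(x). In both cases $\varphi_i$ is a series of homogeneous terms of negative degree.

If F is a product of the $\varphi_i$, the mode sum $T_F(\sigma)=\sum F\lambda^{-\sigma}$ has at most a simple pole at σ = 0, with residue
$$\operatorname{res}F=[x^{-1}]\,PF\quad\text{(sphere)},\qquad \operatorname{res}F=\frac{\beta}{2\pi}[x^{-1}]\,D\int F\,d\omega\quad\text{(cylinder)}.$$
Here $[x^{-1}]$ denotes the coefficient in the expansion at infinity. On the sphere this follows from the pole of the Hurwitz function. On the cylinder, Poisson summation first replaces the ω sum by an integral, with an error exponentially small in x. The function $T_1$ is regular at zero.

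Put $\varphi=\sum\varphi_i$. Near σ = 0 the ζ-function of the product is
$$\sum\lambda^{-Nw\sigma}e^{-\sigma\varphi}=T_1(Nw\sigma)-\sigma T_\varphi(Nw\sigma)+\tfrac12\sigma^2T_{\varphi^2}(Nw\sigma)+O(\sigma^2).$$
The first two terms contribute to ζ′(0) additively in the factors. The third contributes $\operatorname{res}\varphi^2/(2Nw)$. Subtracting the single factors gives
$$\delta=\frac1{2Nw}\sum_{i<j}\operatorname{res}(\varphi_i-\varphi_j)^2 .\tag{3}$$

## 3. The defect on the sphere and its sign

Let $p(t)=\sum p_lt^l$, and let $S_r=\sum A_i^r$ over the N factors present. For the complete operator, $S_r=B_{2r+1}(h)/(2r+1)$. Expanding the logarithms in (3),
$$\delta=\frac1{4N}\sum_{k=2}^{m}p_{k-1}\sum_{r=1}^{k-1}\frac{NS_k-S_rS_{k-r}}{r(k-r)} .\tag{4}$$
This is the general formula of [1], rearranged. For $\nabla_s$ it yields
$$\delta_s=\frac{s(s^2-1)(2s+1)(4s^2-1)}{540},\qquad d=4,\tag{5}$$
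$$\delta_s=-\frac{g\,(s-1)s(s+1)(s+2)(s+3)(s+4)(2s+3)}{37800},\qquad d=6 .$$
For $\nabla_s^c$ in d = 6 it yields $-g\,\nu(\nu^2-1)(4\nu^2-1)(\nu+2)(\nu+5)/75600$.

The first two differ from the polynomials printed in [1]. In d = 4 that paper has (s−2)(4s−7) in place of 4s²−1, which is what results if every $\sqrt{A_i}$ is lowered by one. The spin-two defect is therefore 5/6, not zero.

In fact there are no zeros for s ≥ 2 in any dimension, as I now show. Collapsing the contour for $[x^{-1}]$ onto the cut of the logarithm gives
$$\delta_s=\frac1{4s}\Phi(p),\qquad \Phi(f)=\sum_{n<i<j\le\nu}I_{A_iA_j}(f),\qquad I_{AB}(f)=2\int_A^Bf(t)\log\frac{t-A}{B-t}\,dt .$$
Elementary integration gives
$$I_{AB}(1)=0,\qquad I_{AB}(t)=(B-A)^2,\qquad I_{AB}(t^2)=(B-A)^2(A+B).$$
For d = 4, p is linear and increasing, so the defect is positive.

Now let d ≥ 6. For $t\ge A_n$, R is convex, with $R(A_n)=0$ and $R'(A_n)>0$. Taylor's formula gives, on this range,
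$$(h^2-t)R(t)=R'(A_n)f_{A_n}(t)+\int_{A_n}^\infty R''(\tau)f_\tau(t)\,d\tau,\qquad f_\tau(t)=(t-\tau)_+(h^2-t).$$
It is enough to show that $\Phi(f_\tau)\ge0$ for $\tau\ge A_n$, with strict inequality at $\tau=A_n$.

A pair (A,B) with B ≤ τ contributes nothing. A pair with A ≤ τ < B contributes at least $I_{\tau B}(f_\tau)=(B-\tau)^2(h^2-B)>0$, because $\log(t-A)\ge\log(t-\tau)$. If $A_l\le\tau<A_{l+1}$, the remaining pairs contribute at least
$$\Sigma=\sum_{l<i<j\le\nu}(A_j-A_i)^2\,(h^2+A_l-A_i-A_j).$$

Set M = ν−l, Z = (M+1)/2, a = (l+ν)/2 and $i-\frac12=a+z_i$. The $z_i$ are M points of unit spacing, placed symmetrically about zero. With $\varsigma=z_i+z_j$ and $\epsilon=2Z^2-z_i^2-z_j^2>0$, the summand is
$$(z_i-z_j)^2(2a+\varsigma)^2(\epsilon-2a\varsigma).$$
Averaging over z → −z,
$$\Sigma=\sum_{i<j}(z_i-z_j)^2\big[\varsigma^2\epsilon+4a^2(\epsilon-2\varsigma^2)\big].$$
The mean values of z² and z⁴ are $\mu_2=(M^2-1)/12$ and $\mu_4=\mu_2(3M^2-7)/20\le\frac35Z^2\mu_2$. Hence
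$$\sum_{i<j}(z_i-z_j)^2(\epsilon-2\varsigma^2)=M^2\big(2Z^2\mu_2-3\mu_4+\mu_2^2\big),$$
which is positive for M ≥ 2. So Σ ≥ 0 always, and Σ > 0 at $\tau=A_n$, where M = s. In view of the sign of $t-h^2$ in (2),
$$\boxed{\ \delta_s>0\ \ (d=4),\qquad \delta_s<0\ \ (d\ge6),\qquad\text{for every } s\ge2.\ }\tag{6}$$

## 4. The logdets on the sphere

Resolve $\nabla_s^c$ into its 2ν linear factors x+a, with $a=\pm\frac12,\dots,\pm(\nu-\frac12)$. By (3), with w = 1, the defect of this resolution is
$$\delta^{\rm lin}=\sum_{k=1}^mp_{k-1}\bigg[\frac{H_{2k-1}S_k}{k}-\frac1{4\nu}\sum_{r=1}^{k-1}\frac{S_rS_{k-r}}{r(k-r)}\bigg],\tag{7}$$
where $H_k$ is the harmonic number. The normalisation agrees with the scalar values in [5]. In d = 4 the corresponding polynomial in [1] is −2 times (7).

Define
$$F_1(z)=D_{d+2}(z,\nu+1),\qquad F_0(z)=D_{d+2}(z,\nu),\qquad n_0=F_0(\nu+1),$$
so that $n_0$ is the number of conformal Killing tensors. By the branching rule from O(d+2) to O(d+1),
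$$G(x)=F_0(x+\tfrac12)-F_0(x-\tfrac12)$$
is the total degeneracy of the transverse traceless tensors of rank less than s. The same difference of $F_1$ is G+P. Thus $U=F_1-F_0+n_0$ satisfies
$$U(x+\tfrac12)-U(x-\tfrac12)=P(x),\qquad U(\nu+1)=0 .$$

Every x+a is a positive integer, ℓ. Its total multiplicity telescopes to $U(\ell+\nu)-U(\max(\nu+1,\ell-\nu))$. Writing $U(z+\nu)-U(z-\nu)=\sum u_lz^l$, one obtains
$$\log\det\nabla^c_s=-\sum_lu_l\,\zeta_R'(-l)+\sum_{\ell=2}^{2\nu+1}U(\ell-\nu)\log\ell+\delta^{\rm lin}.\tag{8}$$
This supplies the pattern of logarithms sought in [1]. For example, when d = 4 and s = 2,
$$\log\det\nabla_2=\tfrac{50}3\zeta_R'(-1)-\tfrac{20}3\zeta_R'(-3)+15\log2+10\log3-\tfrac{1405}{72}.$$
The $\zeta_R'$ terms agree with [1], which quotes ζ′(0). The logarithms differ because $\zeta_H'(-l,b)-\zeta_R'(-l)$ equals $\sum_{\ell<b}\ell^l\log\ell$, and reduces to log (b−1)! only when l = 0.

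Tseytlin's ghosts [2] have the eigenvalues (x−h)(x+h), with degeneracy G(x). I omit their $n_0$ non-positive modes, so that again x ≥ h+1. The integer ℓ then has ghost multiplicity G(ℓ+h), plus G(ℓ−h) if ℓ ≥ 2ν+2. Put
$$C(z)=F_1(z+\nu)-F_0(z+\nu+1),\qquad C(z)-C(-z)=\sum_l c_lz^l .$$
After subtracting the ghosts, the net multiplicity is $C(\ell)+n_0$ for ℓ ≤ 2ν+1, and C(ℓ)−C(−ℓ) beyond. So the complete field has
$$-2\log Z_s=-\sum_lc_l\,\zeta_R'(-l)+\sum_{\ell=2}^{2\nu+1}\big(C(-\ell)+n_0\big)\log\ell+\delta^{\rm lin}-\delta^{\rm gh}.\tag{9}$$
Here $\delta^{\rm gh}$ is (7) with P replaced by G, ν by 1 and $S_r$ by $h^{2r}$.

Sphere partition functions regularised one second order factor at a time were obtained in general by Anninos, Denef, Law and Sun [10]. Equation (9) refers instead to the unfactorised operator.

## 5. The propagation operator on the cylinder

In flat space the CHS operator is $\mathcal O=(-\partial^2)^\nu\Pi$, where Π is the transverse traceless projector [11]. It is a differential operator, since ν ≥ s. The gauge map K, the traceless symmetrised gradient on traceless tensors of rank s−1, obeys $\mathcal OK=0$.

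Both operators are conformally covariant. They are carried to the cylinder by $r=e^\tau$, with the flat field equal to $r^{s-2}$ times the cylinder one. The resulting $\mathcal O$ is formally self-adjoint.

Fix a frequency ω and an O(d) type (j,k), with k ≤ s. A traceless tensor of rank s splits into spatial traceless tensors of ranks $\varrho=0,\dots,s$. The type occurs once in rank ϱ if $k\le\varrho\le j$, and not otherwise.

Suppose that j ≥ s, and put M = s−k. Then $\mathcal O(\omega)$ is a polynomial matrix of size M+1, Hermitian for real ω, and K(ω) is an (M+1)×M matrix linear in ω. The contribution of this type to $Z_s^{-2}$ is the non-zero eigenvalue of $\mathcal O$ divided by $\det K^\dagger K$. I now calculate this ratio.

A null vector of K(ω), for any complex ω, is a conformal Killing tensor of rank s−1. Such tensors form the representation (s−1,s−1) of the conformal algebra [12], which contains only types with j ≤ s−1. Hence the signed maximal minors of K have no common zero. They form a polynomial row v(ω) which spans the left null space of K, and by Bézout there is a polynomial column b with vb = 1.

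Since $\mathcal OK=0$, one has $\mathcal O=(\mathcal Ob)v$. Hermiticity then gives
$$\mathcal O=q(\omega)\,v^\dagger v,$$
where q is a real polynomial and the adjoint is continued polynomially from real ω. By the Cauchy–Binet formula, $vv^\dagger=\det K^\dagger K$. So the non-zero eigenvalue is $q\det K^\dagger K$, and the required ratio is q.

The degree of q follows from the principal symbols at dτ. The coefficient of $\omega^{2\nu}$ in $\mathcal O$ is the projector onto spatial rank s, which has trace one. The coefficient of ω² in $K^\dagger K$ is diagonal in the spatial rank, with positive entries independent of j. Therefore q has degree 2ν−2M = 2N, where
$$N=k+n,$$
and its leading coefficient is independent of j.

To find the roots, expand the Cartesian components of the field in scalar harmonics $\mathcal Y_L$. The tensor product rule is
$$(s)\otimes(L)=\bigoplus_{\alpha,k\ge0,\ \alpha+k\le\min(s,L)}(s+L-2\alpha-k,\;k).$$
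It shows that only L = j−M, j−M+2, …, j+M can occur. The flat field is a sum of terms $r^\rho\mathcal Y_L$, with ρ = s−2+iω.

Take ρ = j+M+2p, with p = 0, …, N−1. Every field of the given type is then a homogeneous polynomial of degree ρ. Its image under $\mathcal O$ is a polynomial of the same type, of degree
$$\rho-2\nu\le j-M-2 .$$
Such a polynomial contains no harmonic with L ≥ j−M, so it is zero. Thus q vanishes at the N distinct positive values iω = j−k+2+2p and, being real, also at their negatives. These exhaust its roots.

With x = j+m−1, the result is that q is a constant multiple of
$$\boxed{\ \Delta_N=\prod_{c\in C_N}\big(\omega^2+(x+c)^2\big),\qquad C_N=\{-(N-1),-(N-3),\dots,N-1\}.\ }\tag{10}$$
Here x = ν+1, ν+2, …, and the degeneracy is $D_d(x,N)$.

For j < s, K is square and generically invertible, so $\mathcal O=0$. These finitely many types leave only a one-dimensional determinant belonging to the conformal Killing tensors. It is absent from the operator count of [4], and I omit it. Dropping numerical constants, as is done on the sphere,
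$$Z_s=\prod_{N=1}^{\nu}(\det\Delta_N)^{-1/2}.\tag{11}$$
The product may start at N = 1 because $D_d(x,N)\equiv0$ for 1 ≤ N < n.

For d = 4 and k = s = 2, (10) is eq. (3.15) of [4]. In general it establishes the factorisation conjectured there, and extends it to all even d.

## 6. The defect and the Casimir energy on the cylinder

Consider a product of type (10) with an even polynomial degeneracy D(x). Let Q be defined by Q″ = D and Q(0) = Q′(0) = 0.

The function $\log[(\omega^2+a^2)/(\omega^2+b^2)]$ is the Fourier transform of $(e^{-b|\tau|}-e^{-a|\tau|})/|\tau|$. Parseval's formula therefore gives
$$\frac1{2\pi}\int\log^2\frac{\omega^2+a^2}{\omega^2+b^2}\,d\omega=4\Big[a\log a+b\log b-(a+b)\log\frac{a+b}2\Big].$$
Also, by expanding the logarithm,
$$[x^{-1}]\,D(x)(x+c)\log(1+c/x)=Q(c).$$

By (3), a pair of shifts c, c′ contributes $(\beta/N)\big[Q(c)+Q(c')-2Q(\frac{c+c'}2)\big]$. For scalars in d = 2, 4, 6 this reproduces the two-factor defects of [5]. Among the ordered pairs from $C_N$, the midpoint equals the integer u in N−|u| ways. The defect of $\Delta_N$ is thus
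$$\hat\delta^{(N)}=\beta\Big[\sum_{c\in C_N}Q(c)-\frac1N\sum_{|u|<N}(N-|u|)\,Q(u)\Big].\tag{12}$$
For the CHS field, $Q=e_{m-2}(N)J_{m-1}-e_{m-1}(N)J_{m-2}$, and the total defect is $\hat\delta_s=\sum_{N=1}^\nu\hat\delta^{(N)}$.

A single factor has the standard logdet
$$\beta\sum_xD(x)(x+c)^{1-\sigma}\Big|_{\sigma=0}+2\sum_xD(x)\log\big(1-e^{-\beta(x+c)}\big).$$
On expanding in c, the first sum becomes
$$\sum{}^{\zeta}xD+c\sum{}^{\zeta}D-Q(c),$$
where $\sum^\zeta$ means regularisation by $x^{-\sigma}$, and the last term comes from the Hurwitz poles. Now sum over $C_N$ and add (12). The term linear in β is 2βE, with
$$2E=N\sum{}^{\zeta}xD(x)-\frac1N\sum_{|u|<N}(N-|u|)\,Q(u).\tag{13}$$

Two identities evaluate this. For an even polynomial F,
$$\sum_{|u|<N}(N-|u|)\,\mathsf d^2F(u)=2F(N)-2F(0),$$
$$\sum_{x\ge1}{}^{\zeta}\,x\,\mathsf d^2F(x)=F(0)-\int_{-1}^1(1-|z|)F(z)\,dz .$$
The first is summation by parts. For the second, take F = cosh αx as a generating function and use
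$$\sum_{l\ge0}\zeta_R(-l-1)\frac{\alpha^l}{l!}=\frac1{4\sinh^2(\alpha/2)}-\frac1{\alpha^2}.$$

Let $D=e_r$, so that $Q=J_r=\mathsf d^2J_{r+1}-2J_{r+1}(1)$. If the x sum starts at 1, the two sums in (13) are
$$-2J_{r+1}(1)\qquad\text{and}\qquad 2J_{r+1}(N)-2N^2J_{r+1}(1).$$
Consequently
$$E=-J_{r+1}(N)/N .\tag{14}$$

In (10) the sum starts at x = ν+1. For the whole field this adds
$$-\tfrac12\sum_{N=1}^\nu\sum_{x=1}^\nu Nx\,D_d(x,N),$$
which is zero because $D_d$ is antisymmetric. The final result is
$$-\log Z_s=\beta E_s+\sum_{N=1}^\nu\ \sum_{c\in C_N}\ \sum_{x>\nu}D_d(x,N)\log\big(1-e^{-\beta(x+c)}\big),$$
$$\boxed{\ E_s=\sum_{N=1}^{\nu}\frac{e_{m-1}(N)\,J_{m-1}(N)-e_{m-2}(N)\,J_m(N)}{N}.\ }\tag{15}$$
The oscillator energy is $E_s^{\rm osc}=E_s-\hat\delta_s/2\beta$.

In terms of η = ν(ν+1), the first two dimensions give
$$E_s=\frac{\eta^2(56\eta-13)}{4320},\qquad \frac{\hat\delta_s}\beta=-\frac{\eta(\eta-2)(52\eta+33)}{2160},\qquad d=4,$$
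$$E_s=\frac{\eta^2(44\eta^3-215\eta^2+132\eta-66)}{2419200},\qquad \frac{\hat\delta_s}\beta=-\frac{\eta^2(\eta-2)(76\eta^2-213\eta-618)}{1209600},\qquad d=6 .$$

At η = 2 these are the familiar 11/120 of the Maxwell field and −31/60480 of the six-dimensional scalar. In d = 4 one recovers $E_s^{\rm osc}=\eta(18\eta^2-14\eta-11)/720$, as in [4]. For Weyl gravity the defect lowers the energy from 553/120 to 323/120.

Equation (14) has a simple meaning for scalars. The GJMS operator of order 2N < d has the form (10), with $D=e_{m-1}$ and x ≥ m−1. Its conformal anomaly on S^d is $N\zeta(0)=\mathcal B(N)$, where $\mathcal B(z)=\int_0^ze_m$ [13]. The improved energy of [5] is therefore, in every even dimension,
$$E=-\frac1N\int_0^N\mathcal B(z)\,dz .$$

## 7. The sign of the cylinder defect

I now prove that
$$\boxed{\ \hat\delta_s<0\quad\text{for all } s\ge1\text{ and all even } d\ge4,\text{ except } (d,s)=(4,1).\ }\tag{16}$$
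In the excepted case ν = 1 and there is no defect. The condition s ≥ 1 is needed, since for d = 8 one finds $\hat\delta_0=31\beta/60480$.

The two sums in (12) have equal total weight and zero mean. Hence $\hat\delta^{(N)}=\beta\int D\,\kappa_N\,dt$, with the even, piecewise linear kernel
$$\kappa_N(t)=\sum_{c\in C_N}(c-t)_+-\frac1N\sum_{|u|<N}(N-|u|)(u-t)_+ .$$

For 0 < t < N−1, put ρ = N−t and $\theta=\lfloor(\rho+1)/2\rfloor$, and let ρ′ be the least odd integer not less than ⌊ρ⌋. Counting terms gives
$$-\kappa_N'=\theta\,(1-\rho'/N)\ge0 .$$
So $\kappa_N$ is positive on this range, vanishes beyond it, and increases with N. The factor 1−ρ′/N does not increase with ρ, and $\int_1^\rho\theta=\theta(\rho-\theta)$. It follows that
$$|\kappa_N'|\le\frac{\kappa_N}{\rho-\theta}.\tag{17}$$
Here ρ−θ ≥ (ρ−1)/2 always, and ρ−θ = ρ−1 when ρ < 3.

By (1), $-\hat\delta_s$ is a positive multiple of
$$\int_0^\infty\pi_n(t)W(t)\,dt,\qquad W=\sum_{N=\max(n,1)}^\nu W_N,\qquad W_N=\pi_n(N)(N^2-t^2)\kappa_N(t)\ge0 .$$
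For n ≤ 1, $\pi_n\ge0$ and (16) follows at once.

For n ≥ 2, $\pi_n$ is negative only on the intervals (l−1,l), with l = n−1, n−3, … ≥ 1. On (0,n),
$$|\pi_n(t)|\,W(t)=\frac{|\sin\pi t|}\pi X(t),\qquad X=t\,\Gamma(n+t)\Gamma(n-t)\,W .$$
If X is strictly increasing, each negative interval is outweighed by the positive one to its right, and (16) is proved.

Put u = n−t. For N ≥ n+1 one has ρ ≥ u+1, and (17) gives
$$-\frac{W_N'}{W_N}<\frac1\rho+\frac1{\rho-\theta}\le\frac1{u+1}+\frac1u+\frac1{\max(u,2)} .$$

The term N = n is supported on u > 1. There $\kappa_n\le\kappa_{n+1}$, and also $|\kappa_n'|\le\kappa_{n+1}$. The second bound follows from (17) when u ≥ 2, and from $|\kappa_n'|=1-1/n<\kappa_{n+1}(n-1)$ when u < 2. Since $2t\le(n+1)^2-t^2$ and $\pi_n(n+1)=(2n+2)\pi_n(n)$, these bounds give
$$-W_n'\le\frac{W_{n+1}}{n+1}.$$

Now use $\psi(u)=\psi(u+2)-1/u-1/(u+1)$ in X′/X. It remains to check that
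$$\Theta\equiv\frac1t+\psi(n+t)-\psi(u+2)\ \ge\ \frac1{\max(u,2)}+\frac1{n+1}.\tag{18}$$

For t ≤ 1, the bound ψ′(z) < 1/(z−1) gives $\Theta\ge1/t-(2-2t)/(1+t)\ge1$. The right side of (18) is at most 5/6.

For t ≥ 1, use $\psi(b)-\psi(a)\ge\log(b/a)\ge2(b-a)/(a+b)$. This reduces (18) to
$$\frac1t+\frac{2t-3}{n+1}\ge\frac1{\max(u,2)} .$$
There are three cases.

- If t ≤ 3/2, the left side is at least 1/t+2t/3−1, which exceeds 1/2.
- If 3/2 ≤ t ≤ max(u,2), the term 1/t suffices.
- Otherwise n < 2t, and the left side exceeds 1/t+(2t−3)/(2t+1). This is greater than 1/2 because 2t²−3t+2 > 0.

This completes the proof of (16).

## 8. The sum over spins

I use the regularisation of [14] and [4]: insert $e^{-\varepsilon h}$ and retain the finite part as ε → 0.

The summand in (15) is an odd polynomial in N. So is (12), because for Q = cosh αt its bracket is
$$\frac{\sinh N\alpha}{\sinh\alpha}-\frac{\sinh^2(N\alpha/2)}{N\sinh^2(\alpha/2)},$$
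and the coefficients of the actual Q are even in N.

The sum of an odd polynomial from 1 to ν is an even polynomial in $h=\nu+\frac12$. In the present case that polynomial vanishes for ν = 0, …, n−1, so the spin sum can be extended down to h = 1/2. Now
$$\sum_{h=1/2}^\infty h^{2r}e^{-\varepsilon h}=\partial_\varepsilon^{2r}\,\frac1{2\sinh(\varepsilon/2)}$$
is odd in ε and has no finite part. Therefore
$$\sum_{s\ge0}\hat\delta_s=0,\qquad\sum_{s\ge0}E_s=0,\qquad\text{for every even } d\ge4 .\tag{19}$$
The cancellation found in [4] thus survives the multiplicative anomaly.

The sphere behaves differently. The part of (5) odd in h is $-h^3(h^2-\frac14)/27$. Since $\zeta_H(-5,\frac12)=31/8064$ and $\zeta_H(-3,\frac12)=-7/960$, the same prescription gives, on S⁴,
$$\sum_{s\ge0}\delta_s=-\frac{457}{2177280}.$$

## 9. Conclusion and comment

The cylinder problem raised in [1] is solved by (10), (12) and (15), for all integer spins and all even d ≥ 4. Equations (6) and (16) show that neither defect has an accidental zero in the stated ranges, and (9) includes the ghosts and the extra factors on the sphere.

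The defects are local, so their physical status depends on the renormalisation scheme. The results are statements about the ζ-function determinants as defined here. In particular, (11) takes the ratio of kinetic and ghost operators mode by mode before regularising, in the spirit of [4]. Regularising $\mathcal O$ and $K^\dagger K$ separately could change the term linear in β, and I have not computed that change.

The sign (6) is proved for the s-factor operator of [1]. For the complete operator on the sphere, (4) gives the value in every dimension, but I have established its sign only for d = 4 and 6. In higher dimensions the extra factors lie among the zeros of R, where the convexity used in §3 fails.
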